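\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Regression Analysis of Panel Count and Interval-censored Data with Internal Time-varying Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard likelihood methods for panel count and interval-censored data condition on the entire path of a time-varying covariate. This excludes internal covariates, which can react to an event that has occurred but has not yet been detected. We show that, when visit times are random, the proportional rates and Cox models can be estimated without this restriction and without a model for the covariate process. If the rate is specified given the covariate history, as in the Andersen--Gill and Cox models, our estimator is $\sqrt n$-consistent and asymptotically normal, with an explicit sandwich variance. One visit per subject suffices, and the covariate paths may be arbitrarily rough. If the rate is specified given only the current covariate value, we determine the minimax rate and attain it adaptively. It is $n^{-1/3}$ for covariates of bounded variation and $n^{-\alpha/2}$ for $\alpha$-H\"older covariates, and we find it for every stationary binary covariate process. The Poisson maximum likelihood estimator can be inconsistent in both models.
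\end{abstract}

\section{Introduction}\label{sec:intro}

Many clinical events, such as a new infection, give no signal when they occur and are found only at the next examination. The examinations yield panel count data if the event can recur, and interval-censored data if it occurs once. Risk factors can often be followed more closely than the events. A basic difficulty arises when a risk factor is internal in the sense of \cite{KP}: an undetected infection, for example, may change a biomarker or a behavior. The covariate values between two examinations then mix causes of the event with its consequences, and the time that separates the two is not observed.

Let $N(t)$ count the events up to time $t$, and let $X(t)\in\mathbb R^p$ be the covariate. Put $Y(t)=1$ for recurrent events and $Y(t)=1\{N(t-)=0\}$ for a single failure time. With an unspecified baseline function $\Lambda_0$, write
\[
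dM(t)=dN(t)-Y(t)e^{\beta_0^\top X(t)}\,d\Lambda_0(t).
\]
There are three nested versions of the regression model, each weaker than the one before:
\begin{align}
E\{dM(t)\mid X(s),\ 0\le s\le\tau\}&=0 &&\text{(strictly exogenous model)},\label{eq:strict}\\
E\{dM(t)\mid X(s),\ 0\le s\le t\}&=0 &&\text{(sequential model)},\label{eq:seq}\\
E\{dM(t)\mid X(t)\}&=0 &&\text{(marginal model)}.\label{eq:marg}
\end{align}
The Cox model and the intensity model of \citet{AG} imply \eqref{eq:seq}, whatever the effect of past events on the covariate. Model \eqref{eq:marg} is the proportional rates model of \citet{LWYY}. When event times are observed, the distinction is harmless, because the partial likelihood estimator is $\sqrt n$-consistent in all three models.

For intermittent observation, the semiparametric theory has been built on \eqref{eq:strict}. \citet{Huang} and \citet{WZ} treated time-invariant covariates, for which the three models coincide. \citet{ZML} and \citet{ZL} allowed time-varying covariates in likelihoods that condition on the whole path. \citet{Sun} removed the Poisson assumption from the panel count analysis. They state their results under \eqref{eq:marg}, but the identity that opens their consistency proof follows from \eqref{eq:strict} and not from \eqref{eq:marg}. The corresponding distinction for longitudinal regression was stressed by \citet{PA}. The usual way to accommodate an internal covariate is a joint model \cite{TD}, which requires its dynamics to be specified. To our knowledge, it has not been known whether $\beta_0$ can be estimated from such data under \eqref{eq:seq} or \eqref{eq:marg} alone, or at what rate.

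We answer both questions, for panel counts and interval-censored failure times together. The contributions are as follows.

(i) Under \eqref{eq:seq}, we construct a $\sqrt n$-consistent, asymptotically normal estimator with an explicit covariance estimator. Neither the feedback from events to covariates nor the dependence among events is modeled. The covariate paths need no regularity beyond boundedness, and a single visit per subject is enough.

(ii) Under \eqref{eq:marg}, we determine the minimax rate as a function of the roughness of the paths, and we attain it without knowing that roughness. Uniform $\sqrt n$-consistency is impossible even for a binary covariate that switches at most once.

(iii) The Poisson maximum likelihood estimator can be inconsistent under \eqref{eq:seq}, even when $N$ is a Poisson process. With a fixed visit schedule, $\beta_0$ need not be identified at all.

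The method replaces $X(t)$ in the partial likelihood score by its average over a window that ends at $t$. This average is a valid instrument because it depends only on the past. It is also absolutely continuous, so integration by parts expresses the score through values of $N$, which are observed at visits.

Several ingredients have precedents. Integration by parts with inverse weighting was used for current status data by \citet{vdLR}, and for linear regression on baseline covariates by \citet{AvdLR}. In those papers, time-varying covariates serve to model the monitoring process and to gain efficiency. Lagged instruments for predetermined regressors are classical in discrete time \cite{Cham,Wool}, and \citet{DG} obtained moment conditions for Markov processes from random sampling times. Our visit weights are those of \citet{LSR}, and our expansion of kernel functionals is of the type studied by \citet{Newey}.

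Section~\ref{sec:est} defines the estimator. Section~\ref{sec:asy} gives its asymptotic properties and the minimax rates, and Section~\ref{sec:var} treats covariance estimation. Section~\ref{sec:ex} presents the two negative results in (iii), and Section~\ref{sec:disc} discusses limitations. All proofs are in Appendix~\ref{app}.

\section{Estimation Methodology}\label{sec:est}

Consider $n$ independent and identically distributed subjects followed on $[0,\tau]$. The process $X$ is jointly measurable. If it has jumps, we take it left-continuous, so that $X(t)$ is the value just before an event at $t$. Each of the three models means that
\[
E\int_0^\tau a(t)\,dM(t)=0
\]
for a class of bounded Borel test processes $a$. In \eqref{eq:strict}, $a(t)$ is a function of $t$ and the whole covariate path. In \eqref{eq:seq}, it is a function of $t$, $X(t)$ and the past, which we encode by the stopped path $s\mapsto\int_0^{s\wedge t}X(u)\,du$. In \eqref{eq:marg}, it is a function of $t$ and $X(t)$.

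A subject is examined at times $0<T_1<\dots<T_J\le\tau$, where $N(T_j)$ is recorded. We attach an observed weight $W_j\ge0$ to each visit and put $V=\sum_{j}W_j\delta_{T_j}$. Unit weights suffice when the visits are independent of $(N,X)$.

Fix an interval $I=[\tau_0,\tau_1]\subset(0,\tau]$ in which visits occur, and a number $h_0\in(0,\tau_0]$. Let $w\ge0$ be an infinitely differentiable function supported in a compact interval $I_0$ in the interior of $I$. For $0<h\le h_0$ and $t\in I$, define
\[
A(t)=\frac1h\int_{t-h}^tX(s)\,ds,\qquad D(t)=\frac{X(t)-X(t-h)}{h},
\]
so that $A'=D$ almost everywhere. Let $m(t)=EN(t)$ and
\[
s_0(t,\beta)=E\{Y(t)e^{\beta^\top X(t)}\},\quad s_1(t,\beta)=E\{A(t)Y(t)e^{\beta^\top X(t)}\},\quad \bar a=s_1/s_0 .
\]
The population estimating function is
\begin{equation}\label{eq:U}
U_h(\beta)=-\int\{w'E(AN)+wE(DN)\}\,dt-\int w(t)\bar a(t,\beta)\,dm(t).
\end{equation}
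Pathwise integration by parts gives $\int wA\,dN=-\int(wA)'N\,dt$. In all three models $dm=s_0(\cdot,\beta_0)\,d\Lambda_0$. Therefore
\begin{equation}\label{eq:key}
U_h(\beta_0)=E\int w(t)A(t)\,dM(t).
\end{equation}
Under \eqref{eq:seq}, the right side is exactly zero for every $h$. Under \eqref{eq:marg}, it equals $E\int w(A-X)\,dM$, which is small when $h$ is small.

Every expectation in \eqref{eq:U} involves $N$ at only one time point, so it can be estimated from the subjects examined near that time. Let $K$ be an even, infinitely differentiable kernel supported in $[-1,1]$, with $\int K=1$ and $\int u^2K(u)\,du=0$. Put $\kappa=n^{-1/5}$ and $K_\kappa=\kappa^{-1}K(\cdot/\kappa)$, and let $\Pn$ denote the average over subjects. For a process $f$ observed at visits, define
\[
\hat r_f(t)=\Pn\int K_\kappa(t-s)f(s)\,V(ds),\qquad \hat g=\hat r_1,\qquad \hE f=\hat r_f/\hat g .
\]
Let $\hat m=\hE N$, $S_0=\hE(Ye^{\beta^\top X})$, $S_1=\hE(AYe^{\beta^\top X})$ and $\bar A=S_1/S_0$. The sample estimating function is
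\begin{equation}\label{eq:Uhat}
\hat U_h(\beta)=-\int\{w'\hE(AN)+w\hE(DN)\}\,dt-\int w(t)\bar A(t,\beta)\hat m'(t)\,dt .
\end{equation}
We define $\hat\beta_h$ as a minimizer of $|\hat U_h|$ over a closed ball $\cB$ centered at the origin, and set it to zero if a denominator vanishes. Besides the count, a visit at $T$ need supply only $X(T)$, $X(T-h)$ and $A(T)$.

Under \eqref{eq:seq} we keep $h$ fixed. Under \eqref{eq:marg} we choose it from the covariates. Let $\cH_n=\{2^{-j}h_0:j\ge0\}\cap[n^{-1/2},h_0]$, and let $\hat h$ minimize over $\cH_n$ the criterion
\[
\hat R(h)=\Pn^{(1)}\int_I|X-A|\,dV+n^{-1/2}\Big(\Pn^{(1)}\int_I|D|^2\,dV\Big)^{1/2},
\]
where $\Pn^{(1)}$ averages over the first half of the sample. The adaptive estimator $\hat\beta_{\rm ad}$ is $\hat\beta_{\hat h}$ computed from the second half.

\section{Asymptotic Theory}\label{sec:asy}

Let $\tilde X=(1,X^\top)^\top$. We use the following conditions, in which $L$ is a finite constant.

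\begin{enumerate}[label=(C\arabic*)]
\item The parameter $\beta_0$ is an interior point of $\cB$, $|X(t)|\le L$ for all $t$, and $EN(\tau)^4\le L$.
\item On $I$, $E\{V(dt)\mid N,X\}=g(t)\,dt$ for an unknown deterministic function $g\ge1/L$, and $E[\{1+V(I)\}^3V(dt)\mid N,X]\le L\,dt$.
\item The functions $g$ and $m$, and the entries of
\[
t\mapsto E\{Y(t)e^{\beta^\top X(t)}\tilde X(t-u)\tilde X(t)^\top\},
\]
have $C^3(I)$ norm at most $L$, for all $\beta\in\cB$ and $0\le u\le h_0$.
\item On $I$, $\Pr\{Y(t)=1\}\ge1/L$ and $m'(t)\ge1/L$. The smallest eigenvalue of the matrix $\int w(t)\Var\{X(t)\mid Y(t)=1\}\,dt$ is at least $1/L$.
\item $E\{N(\tau)^4\mid X\}\le L$, and $E\int_Ia\,dN\le L\,E\int_Ia\,dt$ for every nonnegative test process $a$ of model \eqref{eq:seq}.
\item The visits are independent of $(N,X)$ and have unit weights. Also $1\le J\le L$ and $T_j-T_{j-1}\ge1/L$, where $T_0=0$.
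\end{enumerate}

Condition (C2) holds for a bounded number of visits that are independent of $(N,X)$ and whose overall rate is bounded above and below on $I$. If follow-up stops once a failure is detected, one can retain first visits only, by taking $W_j=1\{j=1\}$. The condition also allows outcome-dependent visits. Suppose that, given $(N,X)$ and the earlier visits, the visit intensity is $g(t)e^{\gamma_0^\top Z(t)}$, where $Z$ is a bounded predictable summary of the observed history. Then one takes $W_j=e^{-\gamma_0^\top Z(T_j)}$.

Condition (C3) concerns population averages, not individual paths. It holds, for example, when $(N,X)$ is a finite-state Markov process with smooth transition rates. Together with (C4), it implies that $\Lambda_0$ has the density $\lambda_0=m'/s_0(\cdot,\beta_0)$ on $I$. Condition (C5) is used only for the marginal model. Condition (C6), which includes the customary separation of visits \cite{WZ,ZML,Sun}, is used only for the lower bounds.

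We measure the roughness of the covariate by
\[
\omega_k(h)=\sup_{0\le u\le h}\Big(E\int_I|X(t)-X(t-u)|^k\,dt\Big)^{1/k},\qquad k=1,2.
\]
By continuity of translations, $\omega_k(h)\to0$ as $h\to0$ for every bounded measurable process. With $\bar a$ evaluated at $\beta_0$, define
\begin{gather*}
F=\{w(A-\bar a)\}'N+w(A-\bar a)Ye^{\beta_0^\top X}\lambda_0,\qquad \mu_F(t)=EF(t),\\
\xi_h=-\int\frac{F(t)-\mu_F(t)}{g(t)}\,V(dt),\qquad \Sigma_h=E\xi_h\xi_h^\top .
\end{gather*}
Let $\Omega_h(\beta)=-\partial U_h(\beta)/\partial\beta^\top$, $\Omega_h=\Omega_h(\beta_0)$ and $\Xi_h=\Omega_h^{-1}\Sigma_h(\Omega_h^{-1})^\top$.

\begin{theorem}[Asymptotic normality]\label{thm:normal}
Suppose that model \eqref{eq:seq} and (C1)--(C4) hold. There is $c_0>0$, depending only on $L,p,\tau,I,\cB$ and $w$, with the following property. For every fixed $h$ such that $\omega_1(h)\le c_0$, and hence for every sufficiently small $h$, the matrix $\Omega_h$ is invertible and
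\[
\sqrt n(\hat\beta_h-\beta_0)=\Omega_h^{-1}\sqrt n\,\Pn\xi_h+o_p(1)\to_d N(0,\Xi_h).
\]
\end{theorem}

The bound on $\omega_1(h)$ serves only to make $A$ a relevant instrument for $X$. The next result allows the weights to be estimated, for example by the partial likelihood of the visit process.

\begin{cor}\label{cor:weights}
In Theorem~\ref{thm:normal}, let $W_j=e^{-\gamma_0^\top Z_j}$ with observed $|Z_j|\le L$. Suppose that $\hat\gamma-\gamma_0=\Pn\ell+o_p(n^{-1/2})$, where $E\ell=0$ and $E|\ell|^2<\infty$. If the estimator uses the weights $e^{-\hat\gamma^\top Z_j}$, then
\[
\sqrt n(\hat\beta_h-\beta_0)=\Omega_h^{-1}\sqrt n\,\Pn(\xi_h+\Gamma\ell)+o_p(1),\qquad
\Gamma=E\sum_j\frac{F(T_j)-\mu_F(T_j)}{g(T_j)}W_jZ_j^\top .
\]
\end{cor}

We now turn to the marginal model. Let $\cM$ be the set of laws that satisfy \eqref{eq:marg} and (C1)--(C5). We say that $Z_n=O_p(b_n)$ uniformly over a class if $\limsup_n\sup\Pr(|Z_n|>xb_n)\to0$ as $x\to\infty$. The supremum is over the class, and $b_n$ may depend on its member.

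\begin{theorem}[Rate of convergence]\label{thm:rate}
Uniformly over $\cM$ and $0<h\le h_0$,
\[
\hat\beta_h-\beta_0=O_p\{b_n(h)\},\qquad b_n(h)=n^{-1/2}+\omega_1(h)+\frac{\omega_2(h)}{h\sqrt n}.
\]
Moreover, $\hat\beta_{\rm ad}-\beta_0=O_p\{\min_{h\in\cH_n}b_n(h)\}$ uniformly over $\cM$. In particular, $\hat\beta_{\rm ad}$ is consistent under every law in $\cM$.
\end{theorem}

A sequence $\rho_n$ is called the minimax rate over a class if some estimator has error $O_p(\rho_n)$ uniformly over the class and, for some $c>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\beta}\ \sup\ \Pr(|\tilde\beta-\beta_0|\ge c\rho_n)\ge1/4 .
\]
Here the infimum is over all estimators. They may use the visit distribution, all the visit counts and the complete covariate paths.

\begin{theorem}[Minimax rates]\label{thm:minimax}
Fix a visit distribution satisfying (C2) and (C6), with $g\in C^3(I)$. The following statements hold both for panel counts and for failure times, for all sufficiently large $L$. In each case $\hat\beta_{\rm ad}$ attains the rate.
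\begin{enumerate}[label=(\alph*)]
\item Let $0<\alpha_2\le\alpha_1\le\min(1,2\alpha_2)$. Over the laws in $\cM$ with $\omega_k(h)\le Lh^{\alpha_k}$ for $k=1,2$ and all $h\le h_0$, the minimax rate is
\[
n^{-\alpha_1/\{2(1+\alpha_1-\alpha_2)\}} .
\]
\item Let $p=1$, and let $Q$ be the law of any measurable, strictly stationary, $\{0,1\}$-valued process on $\mathbb R$. Suppose that $q(h)=\sup_{0\le u\le h}Q\{X(u)\ne X(0)\}$ is not identically zero, and let $h_n$ solve $nh_n^2q(h_n)=1$. Over the laws in $\cM$ whose covariate law has density at most $2$ with respect to $Q$, the minimax rate is $q(h_n)$. It is never faster than $n^{-1/3}$.
\end{enumerate}
\end{theorem}

The inequalities between $\alpha_1$ and $\alpha_2$ in (a) lose no generality, because $\omega_2^2\lesssim\omega_1\lesssim\omega_2$ for bounded covariates. In (b), $L$ may depend on $Q\{X(0)=1\}$, and for panel counts the lower bound holds with the covariate law fixed at $Q$. Table~\ref{tab} lists some special cases.

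The H\"older row follows from (a) with $\alpha_1=\alpha_2=\alpha$, since the least favorable paths in the proof are then $\alpha$-H\"older. Bounded variation gives $\omega_1(h)\lesssim h$ and $\omega_2(h)\lesssim h^{1/2}$. The matching lower bound follows from (b), applied to a square wave with uniform random phase and half-period longer than $\tau$. This covariate switches at most once during follow-up.

\begin{table}[ht]
\centering
\caption{Rates for estimating $\beta_0$.}\label{tab}
\begin{tabular}{lcc}
\hline
Covariate paths & Sequential model \eqref{eq:seq} & Marginal model \eqref{eq:marg}\\
\hline
Lipschitz & $n^{-1/2}$ & $n^{-1/2}$\\
$\alpha$-H\"older, $0<\alpha<1$ & $n^{-1/2}$ & $n^{-\alpha/2}$\\
Bounded variation & $n^{-1/2}$ & $n^{-1/3}$\\
Stationary two-state Markov chain & $n^{-1/2}$ & $n^{-1/3}$\\
Stationary binary, $q(h)\asymp h^{\delta}$ & $n^{-1/2}$ & $n^{-\delta/(2+\delta)}$\\
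\hline
\end{tabular}
\end{table}

\section{A Covariance Estimator of $\hat\beta_h$}\label{sec:var}

The influence function is explicit, so its covariance can be estimated directly. Let $\hat F$ be $F$ with $\beta_0$, $\bar a$ and $\lambda_0$ replaced by $\hat\beta_h$, $\bar A(\cdot,\hat\beta_h)$ and $\hat m'/S_0(\cdot,\hat\beta_h)$. Put
\[
\hat\mu_F=w'\hE(AN)+w\hE(DN)-\{w\bar A(\cdot,\hat\beta_h)\}'\hat m,\qquad
\hat\xi=-\int\frac{\hat F-\hat\mu_F}{\hat g}\,dV .
\]
With $\hat\Omega(\beta)=-\partial\hat U_h(\beta)/\partial\beta^\top$, define
\[
\hat\Xi=\hat\Omega(\hat\beta_h)^{-1}\,(\Pn\hat\xi\hat\xi^\top)\,\{\hat\Omega(\hat\beta_h)^{-1}\}^\top .
\]

\begin{theorem}\label{thm:var}
(a) Under the conditions of Theorem~\ref{thm:normal}, $\hat\Xi\to_p\Xi_h$.

(b) Fix a law in $\cM$ such that $E|X(t)-X(t-u)|\le Lu$ for $t\in I$ and $0\le u\le h_0$. Let $h$ depend on $n$, with $nh\to\infty$ and $nh^3\to0$. Then $h(\hat\Xi-\Xi_h)\to_p0$. For any $x\in\mathbb R^p$ with $\liminf h\,x^\top\Xi_hx>0$,
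\[
\frac{\sqrt n\,x^\top(\hat\beta_h-\beta_0)}{(x^\top\hat\Xi x)^{1/2}}\to_dN(0,1).
\]
\end{theorem}

Thus the same Wald interval is valid in the sequential model with a fixed window and, for jump covariates, in the marginal model with a shrinking window.

\section{Two Negative Results}\label{sec:ex}

The first result concerns the estimator of \cite{Sun}. For one visit $T$ per subject, it maximizes
\[
\mathbb M_n(\beta,\Lambda)=\Pn\Big\{N(T)\log\int_0^Te^{\beta X}\,d\Lambda-\int_0^Te^{\beta X}\,d\Lambda\Big\}
\]
over $\beta\in\cB$ and nondecreasing step functions $\Lambda$ with jumps at the observed visit times.

\begin{prop}\label{prop:mle}
Let $N$ be a Poisson process of rate one, $Y=1$ and $X(t)=1\{N(t-)\ge1\}$, so that the Andersen--Gill model holds with $\beta_0=0$. Independently of $N$, let $T$ equal $\tau$ with probability $1/2$ and otherwise be uniform on $[\tau_0,\tau]$. Then there is $\epsilon>0$ such that the maximum likelihood estimator satisfies $\Pr(|\hat\beta_{\rm ML}|>\epsilon)\to1$.
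\end{prop}

This example satisfies (C1)--(C6) for any $\tau_1<\tau$ and large $L$, so our estimator is $\sqrt n$-consistent in it. The second result shows why we need variation in the visit times.

\begin{prop}\label{prop:fixed}
Let $p=1$ and $Y=1$, and let all subjects be examined at the same fixed times. There is a distribution of the counts and the complete covariate path, with a nondegenerate binary covariate, that is compatible with model \eqref{eq:seq} for every $\beta_0\in\cB$.
\end{prop}

\section{Discussion and Concluding Remarks}\label{sec:disc}

Random visit times make it possible to separate the effect of a covariate on an unseen event from the effect of the event on the covariate. The cost depends on what the rate model conditions on. If it conditions on the covariate history, lagged values are valid instruments and the rate is $n^{-1/2}$. If it conditions only on the current value, lagged values introduce bias, and the roughness of the paths determines what any estimator can achieve. Together with Proposition~\ref{prop:fixed}, this is an argument for randomizing examination times when feedback is a concern.

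The results have limits. Dependence of the visits on the covariates must be captured by the weights, whereas likelihood methods under \eqref{eq:strict} need no visit model. The covariate must be recorded over a window before each visit, so covariates defined only as summaries between visits are not covered. We have not tried to minimize the smoothness in (C3), and the lower bounds assume separated visits. We do not claim semiparametric efficiency under \eqref{eq:seq}, and finite-sample performance has not been studied here.

\appendix
\section{Proofs of the Asymptotic Properties and Covariance Estimation}\label{app}

Constants $c,C>0$ depend only on $L,p,\tau,I,h_0,\cB,w$ and $K$, unless stated otherwise. In Section~\ref{app:prelim}, all stochastic orders are uniform over $h$ and over the laws satisfying \eqref{eq:marg} and (C1)--(C4). Such laws include those of Theorem~\ref{thm:normal}. We write $\bP$ for the expectation over one subject, and take $n$ so large that $I_0+[-2\kappa,2\kappa]\subset I$.

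For a process $f$ determined by $(N,X)$, put
\[
\mu_f(t)=Ef(t),\quad r_f=g\mu_f,\quad \tilde r_f=K_\kappa*r_f,\quad e_f=\hat r_f-\tilde r_f,\quad \|f\|^2=E\int_I|f|^2dt .
\]
The symbol $\|\cdot\|_k$ denotes the $L_k(I_0)$ norm. By (C2), $E\hat r_f=\tilde r_f$ on $I_0$. H\"older's inequality and (C2) also give
\begin{equation}\label{eq:mom}
E\Big(\int_I|f|\,dV\Big)^k\le L\,E\int_I|f|^k\,dt,\qquad k=2,4 .
\end{equation}

\subsection{Preliminary lemmas}\label{app:prelim}

\begin{lem}\label{lem:kernel}
We have
\[
\|e_f^{(k)}\|_2=O_p(n^{-2/5}\kappa^{-k}\|f\|)\quad(k=0,1,2),\qquad
\|e_f^{(k)}\|_\infty=O_p(n^{-3/10}\kappa^{-k}\|f\|)\quad(k=0,1).
\]
For $k=0,1$, the same bounds without the factor $\|f\|$ hold for $\hat g-g$. They also hold for $\hE f-\mu_f$ whenever $\|f\|$ and the $C^3(I)$ norm of $\mu_f$ are at most $C$.
\end{lem}

\begin{proof}
By \eqref{eq:mom},
\[
E|e_f^{(k)}(t)|^2\le \frac Ln\int K_\kappa^{(k)}(t-s)^2\,E|f(s)|^2\,ds .
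\]
Integrating over $t$ gives $C\|f\|^2/(n\kappa^{2k+1})$, which proves the first bound. The second follows from the inequality $\|e\|_\infty^2\le C\|e\|_2(\|e\|_2+\|e'\|_2)$. If $r_f$ is bounded in $C^3(I)$, Taylor's formula gives $\|(\tilde r_f-r_f)^{(k)}\|_\infty\le C\kappa^{3-k}$ for $k=0,1$, which is of smaller order. Taking $f=1$ gives the claim for $\hat g$. Hence, with probability tending to one, $\hat g\ge1/(2L)$ and $|\hat g'|\le C$ on $I_0$. The last claim now follows from $\hE f-\mu_f=\{(\hat r_f-r_f)-\mu_f(\hat g-g)\}/\hat g$.
\end{proof}

Let $K^+$ be a smooth function supported in $[-2,2]$ that dominates $|K|$, $|K'|$ and $|K''|$. Put $r_f^+(t)=\Pn\int K^+_\kappa(t-s)|f(s)|\,V(ds)$. The same variance calculation shows that
\begin{equation}\label{eq:env}
\|r_f^+\|_2=O_p(\|f\|),\qquad \|r_1^+\|_\infty=O_p(1).
\end{equation}

\begin{lem}\label{lem:lin}
Let $\phi$ be a deterministic function that vanishes outside $I_0$ and has Lipschitz constant at most $C$. Suppose that either $\phi$ or $\mu_f$ has $C^3(I)$ norm at most $C$. Then
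\[
\int\phi\,(\hE f-\mu_f)\,dt=(\Pn-\bP)\int H\,dV+O_p\{n^{-3/5}(1+\|f\|)\},
\]
where $H=\{K_\kappa*(\phi/g)\}f-K_\kappa*(\phi\tilde r_f/g^2)$. Moreover, $\|H\|\le C\|f\|$ and
\[
\|H-\phi(f-\mu_f)/g\|\le C(\kappa\|f\|+\|\tilde r_f-r_f\|_2).
\]
\end{lem}

\begin{proof}
We have the identity
\begin{equation}\label{eq:ratio}
\hE f=\frac{\hat r_f}{g}-\frac{\tilde r_f(\hat g-g)}{g^2}+R,\qquad
R=-\frac{e_f(\hat g-g)}{g^2}+\frac{\hat r_f(\hat g-g)^2}{g^2\hat g}.
\end{equation}
By Lemma~\ref{lem:kernel} and the Cauchy--Schwarz inequality, $\|R\|_1=O_p(n^{-7/10}\|f\|)$. Since $K$ is even, $\int\phi(\hat r_f/g-\tilde r_f\hat g/g^2)\,dt=\Pn\int H\,dV$. Consequently,
\begin{align*}
\int\phi(\hE f-\mu_f)\,dt={}&(\Pn-\bP)\int H\,dV+\int\frac\phi g(\tilde r_f-r_f)\,dt\\
&-\int\frac{\phi\tilde r_f}{g^2}(K_\kappa*g-g)\,dt+\int\phi R\,dt .
\end{align*}
The third term is $O(\kappa^3\|f\|)$. The second is $O(\kappa^3)$ if $\mu_f$ is smooth. If $\phi$ is smooth, it equals $\int\{K_\kappa*(\phi/g)-\phi/g\}r_f\,dt=O(\kappa^3\|f\|)$. As $\kappa^3=n^{-3/5}$, the expansion follows.

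Young's inequality bounds $\|H\|$. For the last assertion, note that $|K_\kappa*(\phi/g)-\phi/g|\le C\kappa$. With $\psi=\phi/g^2$, write
\[
K_\kappa*(\psi\tilde r_f)-\psi r_f=K_\kappa*\{\psi(\tilde r_f-r_f)\}+\{K_\kappa*(\psi r_f)-\psi\tilde r_f\}+\psi(\tilde r_f-r_f).
\]
The outer terms have $L_2$ norm at most $C\|\tilde r_f-r_f\|_2$. The middle term has $L_2$ norm at most $C\kappa\|f\|$, because $\psi$ is Lipschitz.
\end{proof}

Let $\sigma_h=1+\|DN\|$ and $B_1(h)=E\int_I|X-A|\,dt$, so that $B_1(h)\le\omega_1(h)$. Let $\mathcal F$ consist of the five processes $AN$, $DN$, $N$, $AYe^{\beta_0^\top X}$ and $Ye^{\beta_0^\top X}$.

\begin{lem}\label{lem:U}
(a) There is a process $H_n$, determined by $(N,X)$, such that $\|H_n\|\le C\sigma_h$,
\begin{gather*}
\hat U_h(\beta_0)=U_h(\beta_0)+(\Pn-\bP)\int H_n\,dV+O_p(n^{-3/5}\sigma_h),\\
\|H_n+(F-\mu_F)/g\|\le C\Big(\kappa\sigma_h+\sum_{f\in\mathcal F}\|\tilde r_f-r_f\|_2\Big).
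\end{gather*}
(b) $\sup_{\beta\in\cB}|\hat\Omega(\beta)-\Omega_h(\beta)|=o_p(1)$.

\noindent(c) There are $c_0,c>0$ such that, if $B_1(h)\le c_0$, then $x^\top\Omega_h(\beta)x\ge2c|x|^2$ for all $x\in\mathbb R^p$ and $\beta\in\cB$. In that case, with probability tending to one,
\begin{equation}\label{eq:basic}
c|\hat\beta_h-\beta_0|\le2|\hat U_h(\beta_0)| .
\end{equation}
\end{lem}

\begin{proof}
(a) Evaluate all functions at $\beta_0$. The function $s_1$ is an average over $u\in[0,h]$ of functions in (C3), so it is bounded in $C^3(I)$ uniformly in $h$. Also $s_0\ge c$ by (C4). Integration by parts gives
\[
\int w\bar A\hat m'=-\int(w\bar a)'\hat m+\int w(\bar A-\bar a)m'+\int w(\bar A-\bar a)(\hat m-m)' .
\]
By Lemma~\ref{lem:kernel}, the last term is $O_p(n^{-2/5}n^{-1/5})$. Since $\bar A-\bar a=(S_1-\bar aS_0)/S_0$, the middle term is $\int w\lambda_0(S_1-\bar aS_0)+O_p(n^{-4/5})$.

Up to $O_p(n^{-3/5})$, therefore, $\hat U_h(\beta_0)$ is the sum of $\int\phi\,\hE f$ over the pairs $(\phi,f)$ given by
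\[
(-w',AN),\quad(-w,DN),\quad((w\bar a)',N),\quad(-w\lambda_0,AYe^{\beta_0^\top X}),\quad(w\lambda_0\bar a,Ye^{\beta_0^\top X}).
\]
These pairs satisfy $\sum\phi f=-F$ and $\sum\int\phi\mu_f=U_h(\beta_0)$. In the first two, $\phi$ is smooth. In the last three, $\mu_f$ is bounded in $C^3$ and $\phi$ is bounded in $C^2$. Apply Lemma~\ref{lem:lin} to each pair and add the results.

(b) The matrix $\hat\Omega(\beta)$ is the integral of $w\hat m'$ against a rational function, whose denominator is a power of $S_0$, of the entries of
\[
\hE\{Ye^{\beta^\top X}(1,A^\top)^\top\tilde X^\top\}.
\]
By Lemma~\ref{lem:kernel} and (C3), $\hat m'$ converges uniformly on $I_0$, and so do these entries for each $\beta$. By \eqref{eq:env}, the entries are Lipschitz in $\beta$ with an $O_p(1)$ constant, uniformly in $t$. A finite net of $\cB$ then gives convergence uniformly in $(t,\beta)$, and (b) follows.

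(c) Differentiation gives
\[
\Omega_h(\beta)=\int w(t)\Cov_{t,\beta}\{A(t),X(t)\}\,m'(t)\,dt,
\]
where the covariance is taken under the measure with density $Y(t)e^{\beta^\top X(t)}/s_0(t,\beta)$. This density is at most $C$ and at least a constant multiple of $Y(t)/EY(t)$. Hence $\Var_{t,\beta}(x^\top X)\ge c\Var(x^\top X\mid Y=1)$ and $|\Cov_{t,\beta}(A-X,X)|\le CE|A-X|$. By (C4), $x^\top\Omega_h(\beta)x\ge\{c'-CB_1(h)\}|x|^2$ for some $c'>0$. This proves the first claim.

By (b), with probability tending to one, $x^\top\hat\Omega(\beta)x\ge c|x|^2$ throughout $\cB$. Integrating along the segment from $\beta_0$ to $\hat\beta_h$ yields $c|\hat\beta_h-\beta_0|\le|\hat U_h(\hat\beta_h)-\hat U_h(\beta_0)|$. The right side is at most $2|\hat U_h(\beta_0)|$ by the definition of $\hat\beta_h$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:normal} and Corollary~\ref{cor:weights}}

Under \eqref{eq:seq}, $wA$ is a test process, so $U_h(\beta_0)=0$ by \eqref{eq:key}. For a fixed law and a fixed $h$, $\sigma_h$ is finite. Also $\|\tilde r_f-r_f\|_2\to0$ for each $f\in\mathcal F$, since $K_\kappa$ is an approximate identity. Lemma~\ref{lem:U}(a) and \eqref{eq:mom} give
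\[
\hat U_h(\beta_0)=\Pn\xi_h+o_p(n^{-1/2}),
\]
where $E\xi_h=0$ by (C2) and $E|\xi_h|^2<\infty$.

By \eqref{eq:basic}, $\hat\beta_h$ is consistent, so it lies in the interior of $\cB$ with probability tending to one. The first-order condition for minimizing $|\hat U_h|^2$ is $\hat\Omega(\hat\beta_h)^\top\hat U_h(\hat\beta_h)=0$. Since $\hat\Omega(\hat\beta_h)$ is invertible, $\hat U_h(\hat\beta_h)=0$. The map $\Omega_h(\cdot)$ is Lipschitz uniformly in $h$. Lemma~\ref{lem:U}(b) and integration along a segment now give
\begin{equation}\label{eq:inv}
\hat\beta_h-\beta_0=\{\Omega_h+o_p(1)\}^{-1}\hat U_h(\beta_0).
\end{equation}
The central limit theorem completes the proof of the theorem.

For the corollary, replacing $\gamma_0$ by $\hat\gamma$ multiplies each weight by $1+O_p(n^{-1/2})$, uniformly over visits and subjects. This changes $\hat r_f^{(k)}$ by at most $O_p(n^{-1/2})\kappa^{-k}r_f^+$ for $k\le2$. By \eqref{eq:env}, the change is smaller in $L_2(I_0)$ than the bounds in Lemma~\ref{lem:kernel}. Keep $r_f$ and $\tilde r_f$ at their values for $\gamma_0$. Then Lemma~\ref{lem:kernel}, the bound on $R$ in \eqref{eq:ratio}, and the remainder and derivative bounds in Lemma~\ref{lem:U} remain valid. The only change is in the linear term, which gains
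\[
\Pn\sum_jH_n(T_j)W_j\{e^{-(\hat\gamma-\gamma_0)^\top Z_j}-1\}.
\]
Taylor's formula, the convergence $\|H_n+(F-\mu_F)/g\|\to0$ and the law of large numbers show that this is $\Gamma(\hat\gamma-\gamma_0)+o_p(n^{-1/2})$. Substitution in \eqref{eq:inv} proves the corollary.

\subsection{Proof of Theorem~\ref{thm:rate}}

Let $B_2(h)=E\int_I|X(t)-X(t-h)|^2dt$, and put
\[
R_n(h)=n^{-1/2}+B_1(h)+\frac{B_2(h)^{1/2}}{h\sqrt n}\le b_n(h).
\]
Under \eqref{eq:marg}, $U_h(\beta_0)=E\int w(A-X)\,dM$. By (C5) and the boundedness of $\lambda_0$, this is at most $CB_1(h)$ in norm. Condition (C5) also gives $\sigma_h\le1+CB_2(h)^{1/2}/h$. Thus $\hat U_h(\beta_0)=O_p\{R_n(h)\}$ by Lemma~\ref{lem:U}(a) and \eqref{eq:mom}. If $B_1(h)\le c_0$, then \eqref{eq:basic} yields
\begin{equation}\label{eq:Rn}
\hat\beta_h-\beta_0=O_p\{R_n(h)\}.
\end{equation}
If $B_1(h)>c_0$, the same bound holds because $\cB$ is bounded. This proves the first assertion.

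Let $h^*$ minimize $R_n$ over $\cH_n$, and put $R^*=R_n(h^*)$. For a process $0\le f\le C$, the mean of $\int_If\,dV$ is comparable to $E\int_If\,dt$. By \eqref{eq:mom}, its variance is at most $CE\int_If\,dt$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr\Big(\Pn^{(1)}\int_If\,dV<cE\int_If\,dt\Big)\le\frac{C}{nE\int_If\,dt}.
\end{equation}
Take $x\ge1$ and $h\in\cH_n$ with $R_n(h)>3xR^*$. Since $R^*\ge n^{-1/2}$, one of two cases holds.

If $B_1(h)>xR^*$, then \eqref{eq:cheb} shows that $\hat R(h)\ge cxR^*$ except with probability $Cn^{-1/2}$. Otherwise $B_2(h)^{1/2}/(h\sqrt n)>xR^*$, which implies $B_2(h)>x^2h^2$. Then \eqref{eq:cheb} gives $\hat R(h)\ge cxR^*$ except with probability $C/(nx^2h^2)$.

Because $\cH_n$ is a geometric grid bounded below by $n^{-1/2}$, these probabilities sum to at most $Cn^{-1/2}\log n+Cx^{-2}$. On the other hand, $E\hat R(h^*)\le CR^*$, so $\hat R(h^*)<cxR^*$ except with probability $C/x$. Hence $R_n(\hat h)=O_p(R^*)$ uniformly over $\cM$. Conditioning on the first half of the sample and applying \eqref{eq:Rn} proves the second assertion. Finally, $\min_{h\in\cH_n}b_n(h)\to0$ for each law, because $\omega_1(h)\to0$.

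\subsection{Proof of Theorem~\ref{thm:minimax}}

The lower bounds use perturbations of the rate that are correlated with the current covariate but have small time integrals. Visit counts detect only these integrals.

\begin{lem}\label{lem:two}
Let $p=1$ and fix the visit distribution. Let $G=(X,\Psi,\eta)$ be a measurable, strictly stationary process on $\mathbb R$. Suppose that $0\le X\le1$, $\Var X(0)\ge v_0>0$, $|\Psi|\le1/4$, $|\eta|\le1/4$ and $\Psi(t)-\Psi(s)=\int_s^t\eta$. Suppose also that
\begin{equation}\label{eq:pert}
E\{\Psi(0)\mid X(0)\}=0,\qquad 1+E\{\eta(0)\mid X(0)\}=\lambda_1e^{\beta_1X(0)},
\end{equation}
where $\beta_1$ is interior to $\cB$. For all $L$ above a threshold that depends on $G$ only through $v_0$, there are $P_0,P_1\in\cM$ with parameters $0$ and $\beta_1$ and the following properties. Their covariate laws have densities at most $5/4$ with respect to the law of $X$. The Kullback--Leibler divergence of $P_1$ from $P_0$, for the data of one subject, is at most $CE\Psi(0)^2$.
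\end{lem}

\begin{proof}
Stationarity gives $E\eta(0)=0$. We may reveal $G$ to the statistician, since this can only increase the divergence.

\emph{Panel counts.} Given $G$, let $N$ be a Poisson process with rate $1$ under $P_0$ and rate $1+\eta(t)$ under $P_1$. By \eqref{eq:pert}, model \eqref{eq:marg} holds with $(\beta_0,\lambda_0)=(0,1)$ and $(\beta_1,\lambda_1)$, respectively. Under both laws $m(t)=t$, and the matrix in (C3) is constant in $t$. The conditional rate is at most $5/4$, so (C1)--(C5) hold.

The divergence of a Poisson law with mean $a$ from one with mean $b$ is at most $(a-b)^2/b$. By (C6), the divergence of the data is therefore at most
\[
E\sum_{j=1}^J\frac{\{\Psi(T_j)-\Psi(T_{j-1})\}^2}{T_j-T_{j-1}}\le4L^2E\Psi(0)^2 .
\]

\emph{Failure times.} Let $Q_G$ be the law of $G$, and let $T^*$ be the failure time. Under $P_0$, take $T^*$ standard exponential and independent of $G$. Define $P_1$ by
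\[
P_1(dG,\ T^*>t)=e^{-t}\{1-\Psi(t)\}\,Q_G(dG),\qquad t\ge0 .
\]
The joint density of $(G,T^*)$ is $e^{-t}\{1-\Psi(t)+\eta(t)\}>0$, and the total mass is $1-E\Psi(0)=1$. The marginal density of $G$ is $1-\Psi(0)\in[3/4,5/4]$. For bounded $a(t)=a(t,X(t))$, \eqref{eq:pert} gives
\[
E_{P_1}\int a\,dN=\int e^{-t}E_{Q_G}\{a(t)\lambda_1e^{\beta_1X(t)}\}\,dt=E_{P_1}\int aY\lambda_1e^{\beta_1X}\,dt .
\]
Thus \eqref{eq:marg} holds. Under both laws, $m(t)=1-e^{-t}$, the matrix in (C3) is $e^{-t}$ times a constant, and $\Var\{X(t)\mid Y(t)=1\}=\Var_{Q_G}X(0)$. The density of $T^*$ given $G$ is at most $2$. Hence (C1)--(C5) hold.

Given the visits, the data are $G$ and the cell containing $T^*$, among the intervals $(T_{j-1},T_j]$ and $(T_J,\infty)$. Under $P_0$, each cell has probability at least $c$ by (C6). For each cell, the two densities with respect to $Q_G$ differ by at most the sum of $|\Psi|$ over its finite endpoints. The $\chi^2$ divergence, which dominates the Kullback--Leibler divergence, is thus at most $CE\Psi(0)^2$.
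\end{proof}

If $nCE\Psi(0)^2\le1/2$, Pinsker's inequality bounds the total variation distance between the two sample laws by $1/2$. Every estimator then has error at least $|\beta_1|/2$, with probability at least $1/4$, under one of the two laws. This is Le Cam's two-point argument \cite[Chapter~2]{Tsy}. It remains to construct $G$.

\medskip
\noindent\textbf{Part (a).} Put $h=n^{-1/\{2(1+\alpha_1-\alpha_2)\}}$, so that $h\ge n^{-1/2}$. For large $n$, the grid $\cH_n$ contains a point of $[h,2h)$, at which $b_n\le Ch^{\alpha_1}$. The upper bound follows from Theorem~\ref{thm:rate}.

For the lower bound it suffices to take $p=1$, since independent time-invariant Bernoulli covariates with zero coefficients can be appended. Set
\[
\pi=h^{2(\alpha_1-\alpha_2)},\qquad \nu=\lceil h^{\alpha_1-2\alpha_2}\rceil,\qquad d=1/(\nu+1),\qquad \beta_1=\epsilon\pi/\nu,
\]
where $\epsilon>0$ is a small constant. Then $\pi\le1$, $n\pi h^2=1$ and $\beta_1\ge\epsilon h^{\alpha_1}/2$.

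Let $v$ be the function of period $4$ with $v(z)=|z|$ on $[-2,2]$. Take independent variables $k$ uniform on $\{1,\dots,\nu\}$, $U$ uniform on $[-2,2]$, and $\zeta$ Bernoulli with mean $\pi$. Define
\[
X(t)=d\{k-1+v(U+\zeta t/h)\}\in[0,1].
\]
This process is stationary, and $\Var X(0)=(\nu^2+3)/\{12(\nu+1)^2\}\ge1/16$. Moreover, $|X(t)-X(t-u)|\le2\zeta d\min(u/h,1)$. Since $\pi d\le h^{\alpha_1}$ and $\pi^{1/2}d\le h^{\alpha_2}$, we obtain $\omega_1(u)\le Cu^{\alpha_1}$ and $\omega_2(u)\le Cu^{\alpha_2}$, with $C$ depending only on $\tau$.

Let $\lambda_1=1/Ee^{\beta_1X(0)}$ and $\varrho(x)=\lambda_1e^{\beta_1x}-1$, so that $|\varrho|\le C\beta_1$ on $[0,1]$. Define
\[
a_j=\sum_{l=1}^j\frac12\int_0^2\varrho\{d(l-1+y)\}\,dy,\qquad 0\le j\le\nu .
\]
Then $a_0=0$ and $a_\nu=\nu E\varrho\{X(0)\}=0$. For $1\le l\le\nu$ and $0\le y\le2$, put
\[
\phi_l(y)=\pi^{-1}\big[\varrho\{d(l-1+y)\}+2a_{l-1}1\{y<1\}-2a_l1\{y\ge1\}\big].
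\]
By construction, $\int_0^2\phi_l=0$ and $|\phi_l|\le C\nu\beta_1/\pi=C\epsilon$. The function $\Phi_l(z)=\int_0^z\phi_l\{v(y)\}\,dy$ is therefore odd, has period $4$ and is bounded by $C\epsilon$. Define
\[
\eta(t)=\zeta\,\phi_k\{v(U+t/h)\},\qquad \Psi(t)=\zeta h\,\Phi_k(U+t/h).
\]
The triple $(X,\Psi,\eta)$ is stationary, and $\Psi'=\eta$ almost everywhere. The reflection $U\mapsto-U$ preserves $X(0)$ and changes the sign of $\Psi(0)$. This gives the first identity in \eqref{eq:pert}.

For the second identity, condition on $X(0)=d(j+y)$, where $j$ is an integer and $0<y<1$. If $1\le j\le\nu-1$, then $(k,v(U))$ equals $(j+1,y)$ or $(j,1+y)$ with equal probability. The corresponding terms $2a_j$ and $-2a_j$ in $\phi_k$ cancel. If $j=0$ or $j=\nu$, only one of the two cases is possible, but then $a_j=0$. Since $\zeta$ is independent of $(k,U)$, it follows that $E\{\eta(0)\mid X(0)\}=\varrho\{X(0)\}$.

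Finally, $E\Psi(0)^2\le C\epsilon^2\pi h^2=C\epsilon^2/n$. For small $\epsilon$, Lemma~\ref{lem:two} applies and gives a lower bound of order $h^{\alpha_1}$.

\medskip
\noindent\textbf{Part (b).} Let $\delta(u)=Q\{X(u)\ne X(0)\}$ and $\bar\delta(h)=h^{-1}\int_0^h\delta(u)\,du$. The function $\delta$ is even and subadditive. It is continuous because $X$ is measurable and stationary. Hence $q$ is continuous, $q(2h)\le2q(h)$, and $q(h)\ge c_Qh$ for $h\le1$ and some $c_Q>0$. Averaging $\delta(u)\le\delta(s)+\delta(u-s)$ over $s\in[0,h]$, for $0\le u\le h$, gives $q(h)\le3\bar\delta(h)$.

It follows that $h_n$ is well defined, $h_n\to0$ and $h_n\ge n^{-1/2}$. For large $n$ we also have $nq(h_n)^3\ge c_Q^2$, so $q(h_n)\gtrsim n^{-1/3}$. Throughout the class, $\omega_1\le Cq$ and $\omega_2^2\le Cq$. At a grid point in $[h_n,2h_n)$ we thus have $b_n\lesssim q(h_n)$, and Theorem~\ref{thm:rate} gives the upper bound.

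For the lower bound, take $h=h_n$, let $X$ have law $Q$, and define
\begin{align*}
\Psi(t)&=\frac\epsilon2\int_0^h\Big(1-\frac uh\Big)\{X(t-u)-X(t+u)\}\,du,\\
\eta(t)&=\epsilon\Big\{X(t)-\frac1{2h}\int_{-h}^hX(t+u)\,du\Big\}.
\end{align*}
Then $\Psi'=\eta$ almost everywhere. Stationarity gives $E\Psi(0)=0$. It also gives $E\{X(0)\Psi(0)\}=0$, because $E\{X(0)X(u)\}$ is even in $u$. As $X(0)$ is binary, the first identity in \eqref{eq:pert} holds.

Next, $E\eta(0)=0$ and $E\{X(0)\eta(0)\}=\epsilon\bar\delta(h)/2$. With $\theta=Q\{X(0)=1\}\in(0,1)$, the second identity therefore holds with
\[
\beta_1=\log\frac{1+\epsilon\bar\delta(h)/(2\theta)}{1-\epsilon\bar\delta(h)/\{2(1-\theta)\}}\asymp\epsilon q(h).
\]
By the Cauchy--Schwarz inequality,
\[
E\Psi(0)^2\le\frac{\epsilon^2h}{4}\int_0^h\delta(2u)\,du\le\frac{\epsilon^2h^2q(h)}2=\frac{\epsilon^2}{2n}.
\]
Lemma~\ref{lem:two}, with $\epsilon$ small, completes the proof.

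\subsection{Proof of Theorem~\ref{thm:var}}

Put $\varsigma=1$ in case (a) and $\varsigma=h^{-1/2}$ in case (b). In case (a), constants may depend on the fixed $h$. In case (b), (C5) and the assumed bound on the increments give
\[
\sup_{t\in I}|\mu_{DN}(t)|\le C,\qquad \sigma_h\le C\varsigma,\qquad E\int_I|DN|^4\,dt\le Ch^{-3}.
\]
In both cases, therefore, $r_f$ is bounded and $\|\tilde r_f-r_f\|_2=o(\varsigma)$ for every $f\in\mathcal F$. In case (b), $|U_h(\beta_0)|\le Ch=o(\varsigma/\sqrt n)$ and $\varsigma/\sqrt n\to0$. Lemma~\ref{lem:U} and the argument leading to \eqref{eq:inv} give, in both cases,
\begin{equation}\label{eq:linb}
\hat\beta_h-\beta_0=\Omega_h^{-1}\Pn\xi_h+o_p(\varsigma/\sqrt n),\qquad \hat\Omega(\hat\beta_h)-\Omega_h=o_p(1).
\end{equation}
By \eqref{eq:mom}, $E|\xi_h|^2\le C\varsigma^2$ and $E|\xi_h|^4/(n\varsigma^4)\to0$. The fourth-moment bound is Lyapunov's condition for $\xi_h/\varsigma$. By Chebyshev's inequality, it also implies $\Pn\xi_h\xi_h^\top-\Sigma_h=o_p(\varsigma^2)$.

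It remains to show that $\Pn|\hat\xi-\xi_h|^2=o_p(\varsigma^2)$. The estimates of $g$, $m$, $\bar a$ and $\lambda_0$ are uniformly consistent on $I_0$, by Lemma~\ref{lem:kernel} and the proof of Lemma~\ref{lem:U}(b). The derivative $\partial_t\bar A(t,\beta_0)$ is uniformly consistent by Lemma~\ref{lem:kernel}. By \eqref{eq:env}, replacing $\beta_0$ by $\hat\beta_h$ changes this derivative by
\[
O_p(|\hat\beta_h-\beta_0|/\kappa)=O_p(\varsigma n^{-3/10}).
\]
Thus $|\hat F-F|\le o_p(\varsigma)\{1+N(\tau)\}$, uniformly over times and subjects.

For $f=AN$ and $f=DN$, Lemma~\ref{lem:kernel} gives $\|\hE f-\tilde r_f/g\|_\infty=o_p(\varsigma)$. Since $\mu_F=w'\mu_{AN}+w\mu_{DN}-(w\bar a)'m$, the difference $\hat\mu_F-\mu_F$ is the sum of a function that is uniformly $o_p(\varsigma)$ and a deterministic function with $L_2$ norm $o(\varsigma)$. Replacing $g$ by $\hat g$ multiplies the integrand by $1+o_p(1)$, uniformly in $t$. Applying \eqref{eq:mom} to each of these errors proves the claim.

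Hence $\hat\Xi-\Xi_h=o_p(\varsigma^2)$. The remaining assertion follows from \eqref{eq:linb}, Lyapunov's theorem and Slutsky's lemma.

\subsection{Proofs of Propositions~\ref{prop:mle} and~\ref{prop:fixed}}

\begin{proof}[Proof of Proposition~\ref{prop:mle}]
Let $t_1<t_2<\cdots$ be the distinct observed visit times, with $t_0=0$. Let $\Lambda_n$ have a jump $t_k-t_{k-1}$ at each $t_k$, so that $\Lambda_n(T)=T$ for every subject. Write $N=N(T)$ and $Z=\int_0^TX\,d\Lambda_n\in[0,T]$.

For $0<s\le t$, we have $\Cov\{N(t),X(s)\}=se^{-s}$. Given the visit times, the variables $(N/T-1)Z$ are therefore independent across subjects, with bounded variances and with means at least $c_1=\tau_0e^{-\tau}$. For $x=e^\beta-1>0$, the inequality $\log(1+y)\ge y-y^2/2$ gives
\[
\mathbb M_n(\beta,\Lambda_n)-\mathbb M_n(0,\Lambda_n)\ge x\Pn\{(N/T-1)Z\}-\tfrac12x^2\Pn N\ge c_1x-\tfrac12\tau x^2-o_p(1).
\]
Choosing a small fixed $\beta>0$ shows that, for some $c_2>0$,
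\begin{equation}\label{eq:gain}
\sup_{\beta,\Lambda}\mathbb M_n(\beta,\Lambda)\ge\mathbb M_n(0,\Lambda_n)+c_2-o_p(1).
\end{equation}

Next we show that $\sup_\Lambda\mathbb M_n(0,\Lambda)\le\mathbb M_n(0,\Lambda_n)+o_p(1)$. Optimizing over scalar multiples of $\Lambda$ allows us to assume $\Pn\Lambda(T)=\Pn N$. Then $\Lambda(\tau)\le\Pn N/\Pn1\{T=\tau\}=O_p(1)$. With $r=\{\Lambda(T)/T\}^{1/2}$, the inequality $\log r\le r-1$ gives
\[
\mathbb M_n(0,\Lambda)-\mathbb M_n(0,\Lambda_n)\le\Pn\{2(N-T)(r-1)-T(r-1)^2\}\le2\Pn\{(N-T)(r-1)\}.
\]
Since $\Lambda^{1/2}$ is monotone, the right side is at most
\[
2|\Pn(N-T)|+2\Lambda(\tau)^{1/2}\sup_{H}\big|\Pn\{(N-T)T^{-1/2}1(T\in H)\}\big|,
\]
where $H$ ranges over half-lines. This is $o_p(1)$ by the Glivenko--Cantelli theorem, because $E(N-T\mid T)=0$.

Finally, if $|\beta|\le\epsilon$, then $\mathbb M_n(\beta,\Lambda)\le\mathbb M_n(0,e^{-\epsilon}\Lambda)+2\epsilon\Pn N$. The supremum over such $\beta$ and all $\Lambda$ is thus at most $\mathbb M_n(0,\Lambda_n)+2\epsilon\tau+o_p(1)$. Comparison with \eqref{eq:gain} proves the result for any $\epsilon<c_2/(2\tau)$.
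\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
The visits divide $[0,\tau]$ into intervals. Let $Z_1,Z_2,\dots$ be independent fair Bernoulli variables. Set $X=0$ on the first half of the $j$th interval and $X=Z_j$ on its second half. Fix $R>\sup_{\beta\in\cB}e^{|\beta|}$. Given the $Z_j$, let $N$ be a Poisson process with rate $R-e^{\beta_0Z_j}$ on the first half and $e^{\beta_0Z_j}$ on the second half.

During the first half, $Z_j$ is independent of the covariate history. Hence \eqref{eq:seq} holds, with baseline rate $R-Ee^{\beta_0Z_j}$ on the first half and $1$ on the second. Given the whole covariate path, the interval counts are independent Poisson variables whose means are $R/2$ times the interval lengths. Their law does not depend on $\beta_0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Andersen and Gill(1982)]{AG} P.~K. Andersen and R.~D. Gill. Cox's regression model for counting processes: a large sample study. \emph{Ann. Statist.}, 10:1100--1120, 1982.
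\bibitem[Andrews et~al.(2005)]{AvdLR} C.~Andrews, M.~J. van der Laan and J.~M. Robins. Locally efficient estimation of regression parameters using current status data. \emph{J. Multivariate Anal.}, 96:332--351, 2005.
\bibitem[Chamberlain(1992)]{Cham} G.~Chamberlain. Comment: sequential moment restrictions in panel data. \emph{J. Bus. Econom. Statist.}, 10:20--26, 1992.
\bibitem[Duffie and Glynn(2004)]{DG} D.~Duffie and P.~Glynn. Estimation of continuous-time Markov processes sampled at random time intervals. \emph{Econometrica}, 72:1773--1808, 2004.
\bibitem[Huang(1996)]{Huang} J.~Huang. Efficient estimation for the proportional hazards model with interval censoring. \emph{Ann. Statist.}, 24:540--568, 1996.
\bibitem[Kalbfleisch and Prentice(2002)]{KP} J.~D. Kalbfleisch and R.~L. Prentice. \emph{The Statistical Analysis of Failure Time Data}, 2nd ed. Wiley, 2002.
\bibitem[Lin et~al.(2000)]{LWYY} D.~Y. Lin, L.~J. Wei, I.~Yang and Z.~Ying. Semiparametric regression for the mean and rate functions of recurrent events. \emph{J. R. Stat. Soc. B}, 62:711--730, 2000.
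\bibitem[Lin et~al.(2004)]{LSR} H.~Lin, D.~O. Scharfstein and R.~A. Rosenheck. Analysis of longitudinal data with irregular, outcome-dependent follow-up. \emph{J. R. Stat. Soc. B}, 66:791--813, 2004.
\bibitem[Newey(1994)]{Newey} W.~K. Newey. Kernel estimation of partial means and a general variance estimator. \emph{Econometric Theory}, 10:233--253, 1994.
\bibitem[Pepe and Anderson(1994)]{PA} M.~S. Pepe and G.~L. Anderson. A cautionary note on inference for marginal regression models with longitudinal data and general correlated response data. \emph{Comm. Statist. Simulation Comput.}, 23:939--951, 1994.
\bibitem[Sun et~al.(2026)]{Sun} D.~Sun, Y.~Guo, Y.~Li, W.~Tu and J.~Sun. A robust approach for regression analysis of panel count data with time-varying covariates. arXiv:2611.33607, 2026.
\bibitem[Tsiatis and Davidian(2004)]{TD} A.~A. Tsiatis and M.~Davidian. Joint modeling of longitudinal and time-to-event data: an overview. \emph{Statist. Sinica}, 14:809--834, 2004.
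\bibitem[Tsybakov(2009)]{Tsy} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem[van der Laan and Robins(1998)]{vdLR} M.~J. van der Laan and J.~M. Robins. Locally efficient estimation with current status data and time-dependent covariates. \emph{J. Amer. Statist. Assoc.}, 93:693--701, 1998.
\bibitem[Wellner and Zhang(2007)]{WZ} J.~A. Wellner and Y.~Zhang. Two likelihood-based semiparametric estimation methods for panel count data with covariates. \emph{Ann. Statist.}, 35:2106--2142, 2007.
\bibitem[Wooldridge(1997)]{Wool} J.~M. Wooldridge. Multiplicative panel data models without the strict exogeneity assumption. \emph{Econometric Theory}, 13:667--678, 1997.
\bibitem[Zeng and Lin(2021)]{ZL} D.~Zeng and D.~Y. Lin. Maximum likelihood estimation for semiparametric regression models with panel count data. \emph{Biometrika}, 108:947--963, 2021.
\bibitem[Zeng et~al.(2016)]{ZML} D.~Zeng, L.~Mao and D.~Y. Lin. Maximum likelihood estimation for semiparametric transformation models with interval-censored data. \emph{Biometrika}, 103:253--271, 2016.
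\end{thebibliography}

\end{document}
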